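\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Self-dual $2$-simple and $2$-simplicial polytopes\\ of fatness beyond six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textbf{Abstract.} We construct self-dual, $2$-simple and $2$-simplicial
$4$-polytopes whose fatness is arbitrarily close to $13/2$. This improves on
Paffenholz's family $E_{mn}$, whose fatness tends to $6$ from below.

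We start from a projection of a perturbed product of polygons in which most
edges lie in exactly six cubes. We cut a corner off each cube and replace about
half of the facets by small caps. A general completion theorem then repairs the
remaining part of the boundary at linear cost. The resulting polytopes violate
a flag vector inequality that Paffenholz and Werner had extracted from the
extremal examples known to them.
\end{quote}

\section*{Introduction}

A $4$-polytope is $2$-simplicial if its $2$-faces are triangles, and $2$-simple
if each edge lies in three facets. The first infinite family with both
properties is due to Eppstein, Kuperberg, and Ziegler \cite{EKZ}, who used it
to obtain polytopes of large ``fatness''. In this class fatness is essentially
the number of edges per vertex. Their method was developed into the
$E$-construction by Paffenholz and Ziegler \cite{PZ}. Paffenholz \cite{P}
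proved that it can be carried out for any product of two polygons. The
resulting polytopes $E_{mn}$ are self-dual and have $mn+m+n$ vertices and $6mn$
edges, so their fatness tends to $6$.

The $E$-construction on simple polytopes cannot go further, since a simple
$4$-polytope with $v$ vertices and $k$ facets yields $v+k$ vertices and $6v$
edges. Other $2$-simple and $2$-simplicial polytopes were found by Paffenholz
and Werner \cite{PW} and by Novik and Zheng \cite{NZ}, but we know of none in
the literature with fatness $6$ or more. Ziegler's projected products of
polygons \cite{Z04} have fatness close to $9$. However, they are neither
$2$-simple nor $2$-simplicial.

Here we prove that self-dual, $2$-simple and $2$-simplicial $4$-polytopes can
have fatness arbitrarily close to $13/2$ (Theorem~\ref{thm:main}). The proof
has two parts. Section~\ref{sec:completion} gives conditions under which all
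non-triangular $2$-faces of a $2$-simple polytope can be removed at linear
cost. Section~\ref{sec:real} constructs polytopes that have many edges and need
such a repair only on a negligible part of their boundary. We do not decide
whether fatness is bounded in this class.

Three of our tools have earlier sources. Deforming a product with signs that
alternate along each factor, and then projecting it to $\R^4$, is the method of
Joswig and Ziegler \cite{JZ}, Ziegler \cite{Z04}, and Sanyal and Ziegler
\cite{SZ}. We use a tridiagonal perturbation in place of their triangular one,
which leads to a different facet structure. The cuts of Lemma~\ref{lem:cut} are
a variant of the vertex truncations in \cite{PZ}, and are polar to
pseudo-stackings \cite{PW}. Self-duality comes from the merging operation
of~\cite{NZ}.

\section{Polytopes, cuts, and merging}

\paragraph{Polytopes.}
The \emph{degree} of an edge of a $4$-polytope is the number of facets
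containing it. A vertex is \emph{simple} if it lies in four facets. For a facet
$W$ we let $h_W$ be the signed distance from $\aff W$, taken positive on the
interior of the polytope. The \emph{fatness} \cite{Z02} of a $4$-polytope other
than the simplex is
\[
  F=\frac{f_1+f_2-20}{f_0+f_3-10}.
\]
We abbreviate ``$2$-simple and $2$-simplicial'' to \emph{2s2s}. Such polytopes
have $f_1=f_2$ and $f_0=f_3$, so that $F=(f_1-10)/(f_0-5)$.

\paragraph{Perturbations.}
If all edges at a vertex have degree $3$, then its vertex figure is a simple
$3$-polytope. Such a vertex keeps its combinatorial type under any small
perturbation of its facet hyperplanes that leaves them concurrent. For a simple
vertex, concurrency is automatic. We use this to describe shallow cuts by
rescaling and passing to a limit.

\paragraph{Cuts.}
Let $O$ be a set of vertices. The \emph{weight} of a $2$-face is the number of
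its vertices outside $O$ plus the number of its edges with both ends in $O$.

\begin{lemma}\label{lem:cut}
Let $O$ be a set of simple vertices of a $2$-simple $4$-polytope, and suppose
that every $2$-face has weight at least $3$. Then the vertices in $O$ can be
cut off, each by a new tetrahedral facet, so that the result is $2$-simple and
contains all other vertices. A $2$-face of weight $k$ becomes a $k$-gon, and
all new $2$-faces are triangles.
\end{lemma}

\begin{proof}
For $v\in O$ choose a point on each edge $vw$, namely the midpoint if $w\in O$
and $w$ itself otherwise. The hyperplane through these four points cuts off
exactly the simplex that they span with $v$. Make these cuts one after another.
No chosen point is ever removed. A $2$-face of weight $k$ ends up as the convex
hull of its vertices outside $O$ and the midpoints of its edges within $O$,
which is a $k$-gon. As $k\ge3$, each edge of a new tetrahedron is created as a
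chord through the relative interior of a $2$-face, so it has degree $3$. In
particular no cutting hyperplane contains an edge of the polytope that it cuts,
and the other edges keep their degree.
\end{proof}

\paragraph{Merging.}
The following is the case $d=4$ of results of Novik and Zheng
\cite[Section~4 and Prop.~5.3]{NZ}.

\begin{theorem}[Novik and Zheng]\label{thm:merge}
Let $R$ be a 2s2s $4$-polytope with a tetrahedral facet. Merging $R$ with its
dual along this facet and the corresponding vertex gives a self-dual 2s2s
$4$-polytope with $2f_0(R)-5$ vertices and $2f_1(R)-10$ edges.
\end{theorem}

For the edge count, note that the merge deletes the four edges at a simple
vertex and identifies six pairs of edges. The merged polytope has the same
fatness as $R$.

\section{Completing a $2$-simple polytope}\label{sec:completion}

Let $Q$ be a $2$-simple $4$-polytope and $U$ a set of simple vertices of $Q$.
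On every edge $ua$ with $u\in U$ and $a\notin U$ choose a point different from
$u$. It may be $a$ itself. The chosen points and the vertices outside $U$ are
called \emph{anchors}. We impose two conditions.

\medskip\noindent
\fbox{\parbox{.96\textwidth}{
\begin{itemize}
\item[(A)] Every $2$-face without a vertex in $U$ is a triangle.
\item[(B)] Every $2$-face with a vertex in $U$ contains either no anchor, or
exactly two anchors, which lie on a common edge.
\end{itemize}}}

\begin{theorem}\label{thm:completion}
If {\rm(A)} and {\rm(B)} hold, then there is a 2s2s $4$-polytope $R\subseteq Q$
that contains all vertices outside $U$, and whose numbers of vertices and edges
differ from those of $Q$ by $O(|U|)$. The implied constant is absolute.
\end{theorem}

Note that every face of $Q$ without a vertex in $U$ is then a face of $R$. We
first treat a special kind of $2$-face.

\begin{defi}
Let $G$ be a $2$-face of a $2$-simple $4$-polytope. Let $v_1,\dots,v_m$, with
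$m\ge2$, be consecutive simple vertices of $G$ that comprise either all its
vertices (the \emph{closed} case, with indices modulo $m$) or all but two (the
\emph{open} case). We call $G$ \emph{collared}, with \emph{active} vertices
$v_1,\dots,v_m$, if
\begin{itemize}
\item each edge between two active vertices lies in two quadrilaterals other
than $G$, which we call \emph{collar quadrilaterals}, and
\item all further $2$-faces containing an active vertex are triangles.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:collar}
Suppose a $2$-simple $4$-polytope has a family of collared faces such that
active vertices of different members are distinct and non-adjacent, and every
non-triangular $2$-face is a member or a collar quadrilateral. Then it can be
cut down to a 2s2s polytope that contains all non-active vertices. This creates
a bounded number of vertices and edges per active vertex.
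\end{lemma}

\begin{proof}
Let $G$ be a member. In the open case call its two other vertices $v_0$ and
$v_{m+1}$. Let $b_i$ be the midpoint of $v_iv_{i+1}$ for $0\le i\le m$, and
choose $o$ in the relative interior of the convex hull of the $b_i$. The rays
from $o$ through the $b_i$ divide $\aff G$ into sectors with angles less than
$\pi$. The $i$-th sector contains $v_i$. In the open case one extra sector
contains $v_0$ and $v_{m+1}$.

In the closed case take a circle around $o$. In the open case take a branch of
a hyperbola with asymptotic directions $b_0-o$ and $b_m-o$ that has $o$ on its
convex side. For $1\le i\le m$ define an affine function $\phi_i$ on $\aff G$
with $\phi_i(o)=0$ by its values on the two rays bounding the $i$-th sector: it
is $1$ where such a ray meets the curve, and it vanishes on a ray with
asymptotic direction. The inequalities $\phi_i\le1$ define a convex polygon
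inscribed in the curve, unbounded in the open case. Hence the $\phi_i$ are
distinct, and $\phi=\max_i\phi_i$ equals $\phi_i$ on the $i$-th sector. The
function $\phi$ is negative inside the extra sector, zero on its boundary and
at $o$, and positive elsewhere.

Let $h^+,h^-$ belong to the two facets containing $G$, and let $g$ be the
orthogonal projection onto $\aff G$. For a small $\eta>0$ add the inequalities
\[
  h^++h^-\ \ge\ \eta\,\phi_i(g),\qquad i=1,\dots,m .
\]
They are all tight at $o$, and in the open case they are strict on
$v_0v_{m+1}$. In the coordinates $(g,s,t)=(g,h^+/\eta,h^-/\eta)$ the affected
part of the polytope converges, as $\eta\to0$, to that of
\[
  \{(g,s,t)\mid g\in G,\ s\ge0,\ t\ge0,\ s+t\ge\phi(g)\}.
\]
So $o$ becomes a vertex, and each point $p\in\{v_i,b_i\}$ with $\phi(p)>0$ gives
two simple vertices $p^+,p^-$. In the open case $b_0$ and $b_m$ are simple
vertices too, and we put $b_0^\pm=b_0$ and $b_m^\pm=b_m$. The edges at $o$ lead
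to the $b_i^\pm$ and have degree $3$. Thus the polytope remains $2$-simple.

Put the $v_i^\pm$ into $O$, and in the open case also $b_0$ and $b_m$. The new
or changed $2$-faces are the following, where $w,w'$ denote non-active
vertices.
\begin{enumerate}
\item The triangles $(o,b_i^+,b_i^-)$ for $\phi(b_i)>0$, and the quadrilaterals
$(o,b_{i-1}^\pm,v_i^\pm,b_i^\pm)$.
\item The faces $(b^+,v_i^+,v_i^-,b^-)$ for $b\in\{b_{i-1},b_i\}$. If $\phi(b)=0$,
this is a triangle with all vertices in $O$.
\item The pentagons $(w,v_i^\pm,b_i^\pm,v_{i+1}^\pm,w')$ arising from the collar
quadrilaterals.
\item The quadrilaterals $(w,v_i^+,v_i^-,w')$ arising from the triangles that
meet $G$ only in $v_i$.
\item In the open case, the quadrilaterals $(v_0,b_0,v_1^\pm,w)$ and
$(v_{m+1},b_m,v_m^\pm,w)$, and the remainder $(v_0,b_0,o,b_m,v_{m+1})$ of $G$.
\end{enumerate}
Each of these has weight $3$. By the hypothesis on the family, the cuts for
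different members change different $2$-faces. After making all of them, every
$2$-face has weight $3$, and Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
For $u\in U$ let $h_1,\dots,h_4$ belong to the facets at $u$, and let $e_l$ be
the edge at $u$ on which $h_l$ is not constant. If the other end of $e_l$ lies
in $U$, put $\lambda_l=1$. Otherwise let $q$ be the point chosen on $e_l$, and
put $\lambda_l=(h_l(q)-h_l)/(h_l(q)-\eps)$. For a small $\eps>0$ and all
$u\in U$ add the inequalities
\begin{equation}\label{eq:cuts}
  h_1+h_2+h_3+h_4\ge3\eps,\qquad 2h_i+2h_j+h_k\ge3\eps\lambda_l,
\end{equation}
where $\{i,j,k,l\}=\{1,2,3,4\}$. Thus there are three inequalities for each
edge at $u$, and an edge with both ends in $U$ receives the same three from
either end. Each inequality cuts only near its vertex or its edge.

In the coordinates $x_i=h_i/\eps$ the neighbourhood of $u$ converges to
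\[
 K=\{x\in\R^4_{\ge0}\mid x_1+x_2+x_3+x_4\ge3,\quad
       2x_i+2x_j+x_k\ge3\text{ for distinct }i,j,k\}.
\]
The vertices of $K$ are the points $p_i$, $g_{ij}$, $s_l$ obtained by permuting
coordinates in
\[
  p_1=(0,1,1,1),\qquad g_{12}=(0,0,3,3),\qquad s_4=\tfrac35(1,1,1,2).
\]
Indeed, $g_{12}$ is simple, with edges to $p_1,p_2$ and rays in the coordinate
directions $3$ and $4$. The point $s_4$ is simple, with edges to $p_1,p_2,p_3$
and a ray in direction $4$. At $p_1$ eight inequalities are tight, and for each
$j\ne1$ there are edges to $p_j$, $g_{1j}$, $s_j$ and a ray in direction $j$.
These twelve edges have degree $3$. There are no others, because a $3$-polytope
with eight facets has at most twelve vertices. As the graph of $K$ is
connected, we have found all vertices. The $2$-faces of $K$ are
\begin{itemize}
\item the triangles $(p_i,p_j,g_{ij})$ and $(p_i,p_j,s_l)$,
\item the half-strips in direction $l$ over the edges $p_ig_{ij}$ and $p_is_l$,
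\item the quadrants $x_i=x_j=0$ with apex $g_{ij}$,
\end{itemize}
for distinct $i,j,l$. Since $\lambda_l=1$ where $h_l=\eps$, the eight
hyperplanes at $p_i$ are concurrent for every $\eps$. So this description is
valid for small $\eps$.

Seven edges run along $e_l$. They correspond to the vertices of a cross-section
$K'$ of $K$ at large $x_l$, which is a simple polyhedron. If $e_l=uu'$ with
$u'\in U$, they join corresponding vertices near $u$ and $u'$, and the
half-strips close up to quadrilaterals. Otherwise they meet in the chosen point
$q$, and the half-strips close up to triangles. If $q$ is a vertex of $Q$, one
corner of its vertex figure is replaced by a copy of $K'$. If not, $q$ becomes
a vertex with these seven edges and the rest of $e_l$. All edges have
degree~$3$.

Now let $G$ be a $2$-face of $Q$ with $m\ge1$ vertices in $U$. After the cuts
its vertices are $m$ points of type $g$ together with its anchors. By (B) there
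are no anchors, or two consecutive ones. If $m=1$, then $G$ is a triangle. If
$m\ge2$, then $G$ is collared, with the points of type $g$ as active vertices.
Next, an edge $uu'$ within $U$ gives an edge $ss'$ between two points of type
$s$. It lies in three quadrilaterals, and any one of these is collared, with
active vertices $s,s'$. Select one for each such edge.

By (A), the selected faces and their collar quadrilaterals include all
non-triangular $2$-faces. The neighbours of an active vertex outside its own
collared face have type $p$, so they are not active. We have created a bounded
number of vertices and edges for each $u\in U$, and Lemma~\ref{lem:collar}
applies.
\end{proof}

\section{Explicit realisations}\label{sec:real}

Throughout this section $r\ge5$ is fixed, $n$ is large, and $N=16n^{r-2}$.
Implied constants may depend on $r$.

\begin{theorem}\label{thm:family}
There is a 2s2s $4$-polytope $R_{rn}$ with a tetrahedral facet and
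\[
  f_0=\Big(r+\frac12\Big)N+O(n^{r-3}),\qquad
  f_1=\Big(\frac{13}2r-\frac{11}4\Big)N+O(n^{r-3}).
\]
\end{theorem}

\subsection{A projected product of polygons}

We take $r$ polygons, the $l$-th in a plane with coordinates $(y_l,z_l)$. The
first and the last are squares, with sides numbered $0,\dots,3$ in cyclic
order. Each of the others has sides numbered $i=0,\dots,n$, given by
\[
  z_l+t_iy_l+t_i^2\ge0,\qquad t_i=i/n,
\]
and one unnumbered side $z_l+y_l/2\le1$. Write $\ell_{li}\ge0$ for the inequality
of side $i$ of factor $l$. In the product of these polygons replace it by
\begin{equation}\label{eq:product}
  \ell_{li}+(-1)^i\eps\,(y_{l+1}-y_{l-1})-\eps^2(z_{l-1}+z_{l+1})\ \ge\ 0,
\end{equation}
where variables with index $0$ or $r+1$ are zero. The product is simple, so we
can fix $0<\eps<1/2$ such that the perturbed polytope $D\subset\R^{2r}$ has the
same combinatorial type. Let $P=\pi(D)$, where $\pi$ is the projection to
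$(y_1,z_1,y_r,z_r)$.

A vertex of $D$ is \emph{inner} if it lies on no unnumbered side. There are $N$
inner vertices. Each has two edges in every factor $l$. We write $e_l^0$ for
the one along an even side and $e_l^1$ for the one along an odd side.

\begin{lemma}\label{lem:cubes}
Let $v$ be an inner vertex. The facets of $P$ containing $\pi(v)$ are the images
of the combinatorial cubes of $D$ spanned at $v$ by the triples
\begin{equation}\label{eq:triples}
 \{e_{l-1}^\sigma,e_l^\rho,e_{l+1}^\sigma\}\quad(1<l<r),\qquad
 \{e_1^0,e_1^1,e_2^\rho\},\qquad \{e_{r-1}^\rho,e_r^0,e_r^1\},
\end{equation}
where $\rho,\sigma\in\{0,1\}$. Each of these cubes is mapped injectively, and is
the full preimage of its image.
\end{lemma}

\begin{proof}
An affine function $\Phi$ vanishing at $v$ is a unique linear combination of the
$2r$ left-hand sides of \eqref{eq:product} that vanish at $v$. Let $\alpha_l$
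and $\beta_l$ be the coefficients for the even and the odd side of factor $l$,
and put $m_l=\alpha_l+\beta_l$ and $d_l=\alpha_l-\beta_l$. Then $\Phi$ vanishes on
$e_l^\rho$ if and only if $d_l=(-1)^\rho m_l$. Comparing the coefficients of
$z_j$ and $y_j$ shows that $\Phi$ factors through $\pi$ if and only if
\begin{equation}\label{eq:rec}
  m_{j+1}+m_{j-1}=\eps^{-2}m_j,\qquad d_{j+1}-d_{j-1}=\eps^{-1}\tau_j
  \qquad(1<j<r).
\end{equation}
Here $\tau_j=t\alpha_j+t'\beta_j$ with $t,t'\in[0,1]$. A solution is determined by
its values at two consecutive indices.

Suppose that $|d_{j-1}|\le m_{j-1}\le m_j$, $|d_j|\le m_j$ and $m_j>0$. Then
$0\le\tau_j\le m_j$, and
\[
  m_{j+1}\ \ge\ (\eps^{-2}-1)m_j\ >\ (1+\eps^{-1})m_j\ \ge\ |d_{j+1}| .
\]
By induction $\alpha_k,\beta_k>0$ for all $k>j$. The same holds with the order of
the indices reversed.

Let $\Phi$ satisfy \eqref{eq:rec} and vanish on
$e_{l-1}^\sigma,e_l^\rho,e_{l+1}^\sigma$. Then $\tau_l=t\,m_l$ for a fixed
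$t\in[0,1]$, and \eqref{eq:rec} gives
\[
  m_{l\pm1}=\tfrac12\big(\eps^{-2}\pm(-1)^\sigma\eps^{-1}t\big)\,m_l .
\]
So these functions $\Phi$ form a one-dimensional space. For $m_l=1$ we have
$m_{l\pm1}>1$, and by the previous paragraph all coefficients other than the
three prescribed zeros are positive. For $\{e_1^0,e_1^1,e_2^\rho\}$ we reach the
same conclusions from $m_1=d_1=0$, $m_2=1$, $d_2=(-1)^\rho$, and likewise at the
other end. Thus each listed cube is the full preimage of a face of $P$. That
face lies in only one hyperplane, so it is a facet, and $\pi$ is injective on
the cube.

Every pair of edges that occurs in a triple of \eqref{eq:triples} occurs in
exactly two. The facets at $\pi(v)$ are connected through the ridges at
$\pi(v)$, so there are no further facets.
\end{proof}

We identify inner vertices with their images, and call the other vertices of
$P$ \emph{outer}. From now on a \emph{cube} is a facet of $P$ with an inner
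vertex. A cube of the first kind in \eqref{eq:triples} has \emph{level} $l$. We
colour it black if $l+\rho+\sigma$ is even, and white otherwise. Cubes of the
other two kinds are grey. Since $\rho$ and $\sigma$ are parities of sides, the
colour does not depend on the inner vertex used.

Two non-grey cubes that share a ridge at an inner vertex have different
colours. Indeed, either they differ only in $\rho$, or they have consecutive
levels and the roles of $\rho$ and $\sigma$ are exchanged. The cubes around
$e_l^\rho$ have levels $l,l+1,l+1,l,l-1,l-1$ in cyclic order if
$3\le l\le r-2$. For $l=2$ they have levels $2,3,3,2$, followed by a grey cube.
For $l=1$ they have levels $2,2$, followed by two grey cubes. The cases
$l=r-1,r$ are symmetric. Hence, up to rotation and reflection, the colours
around an edge with an inner vertex are
\begin{equation}\label{eq:patterns}
  \mathsf{bwbwbw},\qquad \mathsf{bwbwg},\qquad\text{or}\qquad \mathsf{bwgg}.
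\end{equation}

\subsection{Splitting the cubes}

Let $\gamma_l$ be the unit vector of $\Z_2^3$ whose index is $l$ modulo $3$.
Define a map $\mu$ from the inner vertices to $\Z_2^3$ that changes by $\gamma_l$
along every edge in factor $l$, with two exceptions. Along the odd sides of the
first square it changes by $\gamma_1+\gamma_3$, and along those of the last
square by $\gamma_r+\gamma_{r-2}$. Such a map exists because the changes around
each square add up to zero. Every triple in \eqref{eq:triples} receives a basis
of $\Z_2^3$. So $\mu$ is injective on the inner vertices of each cube.

Call an inner vertex \emph{deep} if all cubes containing it have only inner
vertices, and \emph{marked} if it is deep and $\mu$ vanishes on it. A cube has
at most one marked vertex, and exactly one if all its vertices are deep. Cubes
with a marked vertex are called \emph{split}.

The polytope $P$ has at most $16(n+2)^{r-2}$ vertices, and at least
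$16(n-2)^{r-2}$ of them are deep. Every tangent cone at a vertex of $P$ is the
image of one of $D$, so a vertex lies in at most $2r$ edges and at most $4r$
facets. Therefore there are only $O(n^{r-3})$ outer vertices and unsplit cubes.
An inner vertex lies in $2(r-2)$ black, $2(r-2)$ white and $4$ grey cubes. Up
to $O(n^{r-3})$, the numbers of split cubes are thus
\begin{equation}\label{eq:count}
  \tfrac14(r-2)N\ \text{ black},\qquad \tfrac14(r-2)N\ \text{ white},\qquad
  \tfrac12N\ \text{ grey}.
\end{equation}

Move every marked vertex a small distance $\delta$ towards an interior point of
$P$, and let $P'$ be the new convex hull. We keep the names inner and marked
for the moved vertices. Let $C$ be a split cube with marked vertex $b$, and let
$\Delta$ be the triangle on the three neighbours of $b$ in $C$. In $P'$ the cube
is replaced by two facets that meet in $\Delta$: the convex hull $S$ of its seven
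unmarked vertices, and the tetrahedron $T$ spanned by $\Delta$ and the moved
vertex.

To see this, let $g$ be an affine function that vanishes on $\Delta$ and is
positive at $b$. It is negative at the four remaining vertices of $C$. So $T$ is
supported by $h_C-\kappa g\ge0$, where $\kappa>0$ tends to $0$ with $\delta$.
Each quadrilateral at $b$ is divided into two triangles by the \emph{diagonal}
that avoids $b$, in the same way from both sides. Hence these facets and the
unchanged ones form the whole boundary of $P'$.

We call the following facets of $P'$ \emph{loose}: the unsplit white and grey
cubes, the parts $S$ of split white and grey cubes, and the parts $T$ of split
white cubes. All other facets are \emph{firm}. The \emph{walls} are the
inequalities
\begin{align*}
  h_W&\ge0 &&\text{for each firm facet $W$,}\\
  h_W+h_{W'}&\ge0 &&\text{for each pair of adjacent loose facets $W,W'$.}
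\end{align*}
On each $2$-face of a loose facet exactly one wall is tight.

\begin{lemma}\label{lem:walls}
On every edge of $P'$ with an inner vertex exactly three walls are tight, and
their normals are linearly independent. A $2$-face that has an inner vertex and
lies in two firm facets is a triangle with only inner vertices.
\end{lemma}

\begin{proof}
We count the firm facets and the adjacent loose pairs around the edge. For an
edge of $P$ without a marked end, the firm facets come from the black cubes.
The three patterns in \eqref{eq:patterns} give $3+0$, $2+1$ and $1+2$. Around an
edge with a marked end all facets have type $T$, and only the white ones are
loose. Each pattern then gives $3+0$. A diagonal lies in facets $T,S,S',T'$, in
this cyclic order, which come from two adjacent cubes:
\[
\begin{array}{c|cccc|c}
\text{colours}&T&S&S'&T'&\text{walls}\\ \hline
\mathsf{bw}&\text{firm}&\text{firm}&\text{loose}&\text{loose}&2+1\\
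\mathsf{bg}&\text{firm}&\text{firm}&\text{loose}&\text{firm}&3+0\\
\mathsf{wg}&\text{loose}&\text{loose}&\text{loose}&\text{firm}&1+2\\
\mathsf{gg}&\text{firm}&\text{loose}&\text{loose}&\text{firm}&2+1
\end{array}
\]
The normal cone of the edge is a cone over a polygon. The three normals lie on
its boundary, and not on a common side, so they are independent. Finally, a
quadrilateral with an inner vertex between two firm facets would lie in two
black cubes, which is impossible. So such a $2$-face is a triangle in a split
cube, and split cubes have only inner vertices.
\end{proof}

\subsection{Caps}

Let $Q$ be defined by all walls, together with a \emph{lid} $h_W\ge-\eta$ for
each loose unsplit cube $W$, where $\eta>0$ is small. For a loose facet $W$ let
the \emph{cap} $\widehat W$ be defined by $h_W\le0$, the walls that are tight on
the $2$-faces of $W$, and the lid of $W$ if it has one. There are three kinds of
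caps. In each of them the \emph{new} vertices, those outside $W$, are simple.

\begin{itemize}
\item[(I)] $W$ is an unsplit cube. For small $\eta$ the cap is combinatorially a
prism over $W$. We write $\hat a$ for the vertex above $a$.

\item[(II)] $W$ is the part $S$ of a cube $C$. The wall at $\Delta$ has the form
$h_C-\kappa'g\ge0$ with $0<\kappa'\le\kappa$. The six other walls do not depend
on $\delta$, and they cut out $C$ in $\aff C$. So for small $\delta$ they cut out a
combinatorial cube in the hyperplane $h_C=\kappa'g$, which has the vertices of
$\Delta$ in common with $C$. The cap, given by $\kappa'g\le h_C\le0$ and these
six walls, is therefore a wedge over $S$ at $\Delta$. It has a new vertex above
each of the four vertices of $S$ outside $\Delta$. Let $x_W$ be the one above
the vertex of $C$ opposite to the marked vertex. The six $2$-faces at $x_W$ are
quadrilaterals, and all other $2$-faces outside $S$ are triangles. There are
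$13$ edges outside $S$.

\item[(III)] $W$ is the part $T$ of a white cube $C$. Now $\kappa'<\kappa$. The
three walls through the marked vertex meet in a line that stays transversal to
$\aff C$ as $\delta\to0$. It meets the wall at $\Delta$ in a point with $g>0$,
and hence with $h_T<0$. So the cap is a simplex, with one new vertex and $4$
edges outside $T$.
\end{itemize}

\begin{lemma}\label{lem:caps}
The polytope $Q$ is the union of $P'$ and the caps. All inner vertices, all new
vertices, and all edges of $P'$ with an inner vertex are faces of $Q$.
Moreover:
\begin{itemize}
\item[\rm(a)] Every edge of degree more than $3$ joins two outer vertices.
\item[\rm(b)] A $2$-face of $Q$ that contains an inner vertex, or a new vertex of
a cap of kind {\rm(II)} or {\rm(III)}, is either a triangle of inner vertices,
or a $2$-face of a cap $\widehat W$ that is not contained in $W$.
\end{itemize}
\end{lemma}

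\begin{proof}
A point of $Q\setminus P'$ has $h_W<0$ for some loose facet $W$, and so lies in
$\widehat W$. Conversely, let $x\in\widehat W$ with $h_W(x)<0$. The walls at $W$
imply $h_{W'}(x)\ge0$ for every neighbour $W'$ of $W$. The facets whose
inequalities a given point violates form a connected set in the dual graph.
Hence $x$ violates no other facet inequality of $P'$, and so $x\in Q$. This
proves the first assertion, and shows that $Q$ and $\widehat W$ agree where
$h_W<0$.

In particular the new vertices are simple vertices of $Q$, and every edge of
$Q$ not contained in $P'$ has degree $3$. By Lemma~\ref{lem:walls}, an edge of
$P'$ with an inner vertex is contained in an edge of $Q$ of degree $3$. This
gives (a).

Let $G$ be a $2$-face of $\widehat W$ not contained in $W$. The $2$-face of $Q$
containing $G$ can be larger than $G$ only if it continues across an edge
$G\cap W$. This is impossible if that edge has an inner vertex, since it then
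lies in an edge of $Q$. Every edge of $P'$ with an inner vertex lies in a loose
facet, and is a side of such a face $G$. So it is itself an edge of $Q$.

Now (b) is clear for new vertices. Let $G'$ be a $2$-face of $Q$ at an inner
vertex $a$. If $G'\cap P'$ has dimension $2$, then two walls are tight on it. By
Lemma~\ref{lem:walls} it is a triangle of inner vertices. Its sides are edges
of $Q$, so it equals $G'$. Otherwise $G'$ contains a $2$-face at $a$ of some cap
$\widehat W$, not contained in $W$, and the two agree by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Truncate the outer vertices of $Q$ by shallow cuts. By Lemma~\ref{lem:caps}(a)
the edges of degree more than $3$ are then pairwise disjoint, and we truncate
them as well. The result is $2$-simple, and the vertices that the truncations
leave behind are simple.

Next apply Lemma~\ref{lem:cut} to the vertices $x_W$ of the caps of kind (II).
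A $2$-face containing one of them is a quadrilateral that contains no other, so
it becomes a triangle. Each cut removes one vertex and four edges, and creates
six edges and a tetrahedral facet. Call the resulting polytope $Q'$.

Let $U$ consist of the vertices $\hat a$ of the caps of kind (I) and the
vertices created by truncation. They are all simple. An outer vertex lies in at
most $2r$ edges of $P'$ and at most $4r$ caps, so it has at most $6r$ edges in
$Q$. Hence $|U|=O(n^{r-3})$.

By Lemma~\ref{lem:caps}(b), every $2$-face of $Q'$ without a vertex in $U$ is a
triangle. This is condition (A). An edge with exactly one end in $U$ starts at
an inner vertex $a$. Either it is an edge $a\hat a$ of a cap of kind (I), and we
choose the point $a$ on it, or it is what remains of an edge from $a$ to an
outer vertex, and we choose its midpoint.

A $2$-face with all vertices in $U$ contains no anchor. By
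Lemma~\ref{lem:caps}(b), a $2$-face with vertices both in $U$ and outside $U$
comes from a quadrilateral $(a,w,\hat w,\hat a)$ in a cap of kind (I), where $a$
is inner. If $w$ is inner, its anchors are $a$ and $w$. If $w$ is outer, they are
$a$ and the point chosen on the remainder of $aw$. This is condition (B).
Let $R_{rn}$ be the 2s2s polytope that Theorem~\ref{thm:completion} provides.
The tetrahedra that replaced the $x_W$ have no vertex in $U$, so they are facets
of $R_{rn}$.

It remains to count, with errors $O(n^{r-3})$. There are $N$ inner vertices and
$rN$ edges of $P$ between them. A split cube has three diagonals, each shared
with one other cube. A cap of kind (II) contributes $3$ vertices and
$13-4+6=15$ edges, and a cap of kind (III) contributes $1$ vertex and $4$ edges.
A split white cube carries one cap of each of these kinds, and a split grey
cube carries one of kind (II). By \eqref{eq:count},
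\begin{align*}
 f_0/N&\ \longrightarrow\ 1+4\cdot\frac{r-2}4+\frac32\ =\ r+\frac12,\\
 f_1/N&\ \longrightarrow\ r+\frac32\cdot\frac{r-1}2+19\cdot\frac{r-2}4+\frac{15}2
      \ =\ \frac{13}2r-\frac{11}4,
\end{align*}
with errors $O(1/n)$.
\end{proof}

\section{Properties of the family $R_{rn}$}

\subsection{Self-duality and fatness}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are infinitely many combinatorial types of self-dual,
$2$-simple and $2$-simplicial $4$-polytopes of fatness greater than
$13/2-\eps$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:family},
\[
  \lim_{n\to\infty}F(R_{rn})=\frac{26r-11}{4r+2}=\frac{13}2-\frac{12}{2r+1}.
\]
Choose $r$ with $12/(2r+1)<\eps$. For all large $n$, Theorem~\ref{thm:merge}
turns $R_{rn}$ into a self-dual 2s2s polytope of the same fatness, and the
number of vertices tends to infinity with $n$.
\end{proof}

The limit exceeds $6$ as soon as $r\ge12$.

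\subsection{Flag vectors}

Paffenholz and Werner \cite[Section~1]{PW} singled out
\begin{equation}\label{eq:PW}
  f_{03}-140\ \ge\ 4(f_1+f_2)-20(f_0+f_3)
\end{equation}
as the strongest linear inequality of its kind that is consistent with both the
$E$-construction and the projected products of \cite{Z04}. Here $f_{03}$ is the
number of vertex-facet incidences.

\begin{cor}
Inequality \eqref{eq:PW} fails for infinitely many self-dual 2s2s
$4$-polytopes.
\end{cor}

\begin{proof}
The facets of a 2s2s polytope are simplicial, so $2f_2=2f_{03}-4f_3$, that is,
$f_{03}=f_1+2f_0$. Hence \eqref{eq:PW} is equivalent to $f_1\le6f_0-20$, which
says $F\le6$.
\end{proof}

\begin{remark}
Counting coordinates and incidence equations suggests the dimension
$4(f_0+f_3)-f_{03}$ for the realisation space of a $4$-polytope, see \cite{RSZ}.
For 2s2s polytopes this number is $6f_0-f_1$. It equals $6(m+n)$ for $E_{mn}$,
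and it is negative for $R_{rn}$ when $r\ge12$ and $n$ is large. The surplus
equations are satisfied because the facets $S$ of the black cubes come from
faces of a product, so that their seven vertices lie in a hyperplane
automatically.
\end{remark}

\begin{remark}
We do not claim that $13/2$ is optimal, and we do not know whether the fatness
of 2s2s $4$-polytopes is bounded. Our construction cannot settle this, since it
adds a fixed number of vertices of bounded valence for each white cube.
\end{remark}

\end{document}
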